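\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\hfill$\square$\bigskip}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Lu}{L\langle u\rangle}
\newcommand{\FTD}{\mathbb{F}T^{\Delta}}

\title{A short proof of the semisimplicity of diagonal $p$-permutation functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

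\begin{document}
\maketitle

\begin{abstract}
Let $\FF$ be an algebraically closed field of characteristic $0$. Bouc and Y\i lmaz proved that the category of diagonal $p$-permutation functors over $\FF$ is semisimple, and they classified its simple objects. We give a short proof of both statements. The Brauer character values of the Brauer quotients of a bimodule are arranged into matrices, one for each $D^\Delta$-pair $(L,u)$. Tensor products become matrix products, and every family of $\Out(L,u)$-equivariant matrices comes from a unique morphism. The theorem then follows from Maschke's theorem. We also recover the evaluations of the simple functors and the finiteness theorem for functorial equivalence of blocks.

\smallskip\noindent
{\bf Keywords:} diagonal $p$-permutation functor, Brauer quotient, semisimple, block.

\noindent
{\bf MSC2020:} 18B99, 20C20, 20J15.
\end{abstract}

\section{Introduction}

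Diagonal $p$-permutation functors are analogues of biset functors which are adapted to block theory. They were introduced by Bouc and Y\i lmaz in \cite{BY20}. Fix algebraically closed fields $k$ and $\FF$, of characteristic $p>0$ and $0$ respectively. A subgroup of a direct product $G\times H$ is {\em twisted diagonal} if both projections are injective on it. A $p$-permutation $(kG,kH)$-bimodule is {\em diagonal} if its indecomposable summands have twisted diagonal vertices. These bimodules give an $\FF$-linear category $\FF pp_k^\Delta$:
\begin{itemize}
\item It has one object for each finite group.
\item The morphisms from $H$ to $G$ form the vector space $\FTD(G,H)$, with basis the isomorphism classes of indecomposable diagonal $(kG,kH)$-bimodules. An arbitrary diagonal bimodule stands for the sum of its indecomposable summands.
\item Morphisms are composed by tensoring bimodules, and $kG$ is the identity of $G$.
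\end{itemize}
A {\em diagonal $p$-permutation functor} over $\FF$ is an $\FF$-linear functor from $\FF pp_k^\Delta$ to $\FF$-vector spaces. The category of these functors is denoted by $\mathcal{F}^\Delta_{\FF pp_k}$.

A {\em $D^\Delta$-pair} $(L,u)$ is a finite $p$-group $L$ with an automorphism $u$ of order prime to $p$. Write $\Lu=L\rtimes\langle u\rangle$, and let $\Out(L,u)$ be the stabilizer in $\Out(\Lu)$ of the conjugacy class of $u$. Our purpose is to give a new proof of the following result.

\begin{theorem}\label{main}
{\rm (Bouc and Y\i lmaz \cite[Corollary 6.15]{BY22})}
The category $\mathcal{F}^\Delta_{\FF pp_k}$ is semisimple. The isomorphism classes of its simple objects correspond bijectively to the isomorphism classes of triples $(L,u,V)$, with $(L,u)$ a $D^\Delta$-pair and $V$ a simple $\FF\Out(L,u)$-module.
\end{theorem}

The proof in \cite{BY22} splits the representable functors by means of the primitive idempotents of $p$-permutation rings. It reduces to the groups $\Lu$ by the theorem on essential algebras of \cite{BY20}, computes a series of products of idempotents, and ends with an equivalence of abelian categories. Later work treats more general coefficients. In \cite{BY24} the simple functors are classified in characteristic $0$ and $p$ through the structure of the essential algebras. In \cite{BBY26} the bimodules are replaced by bisets for $D^\Delta$-pairs.

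We use none of these tools. To a $D^\Delta$-pair $(L,u)$ and a finite group $G$ we attach an explicit permutation module $\Phi_{L,u}(G)$ for $\Out(L,u)$. For $L=1$ it is the space of class functions on the $p$-regular elements of $G$. We prove the following:
\begin{itemize}
\item Each $\Phi_{L,u}$ is a functor, and together they give an {\em isomorphism} (Theorem~\ref{ghost})
\[
\FTD(G,H)\cong\bigoplus_{(L,u)}\Hom_{\FF\Out(L,u)}\big(\Phi_{L,u}(H),\Phi_{L,u}(G)\big).
\]
\item Hence the {\em simple functors} are the functors $\Phi_{L,u}\otimes_{\FF\Out(L,u)}V$, and every functor is a direct sum of them (Corollary~\ref{semisimple}). This is Theorem~\ref{main}.
\item The {\em evaluation formula} and the {\em finiteness theorem} of \cite{BY22} follow quickly (Corollary~\ref{evaluation} and Theorem~\ref{finite}).
\end{itemize}
The proof of Theorem~\ref{main} relies only on the textbook facts stated in \ref{facts}. We do not revisit the local multiplicity formulas of \cite[Theorem 8.22]{BY22}, or the results there on nilpotent blocks and abelian defect groups.

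The closest model for our argument is the work of Boltje and Danz \cite[Section 5]{BD}. They describe the bifree double Burnside algebra in characteristic $0$ by endomorphism rings of permutation modules for outer automorphism groups, and they deduce semisimplicity for bifree biset functors. Our product formula (Proposition~\ref{product}) is a reindexed form of \cite[Corollary 2.6]{BY22}. We prove it from scratch, and the first step is a version of the formula for Brauer quotients of tensor products in \cite[Section 3]{BD} and \cite[Corollary 7.4]{BP}. Letting a bimodule act through a kernel of character values is familiar from Brou\'e's perfect isometries \cite{Br90}. What is added here is an indexing which turns the product formula into matrix multiplication, and a direct proof of that formula which needs no induction formulas and no lifting of modules to characteristic $0$.

Section~2 sets up this indexing, and Section~3 contains the product formula. Theorem~\ref{main} is proved in Section~4. Sections~5 and~6 give the two consequences and are not needed for the main theorem.

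\section{Pairs}

All groups are finite and all modules over group algebras are finite dimensional. We write $i_g$ for conjugation by $g$, $G_{p'}$ for the set of $p'$-elements of $G$, and $\Inj(L,G)$ for the set of injective homomorphisms $L\to G$. A $(kG,kH)$-bimodule is a $k[G\times H]$-module via $(g,h)m=gmh^{-1}$. Fix an isomorphism $\zeta\mapsto\hat\zeta$ from the roots of unity of $k$ to the roots of unity of $p'$-order of $\FF$. The Brauer character $\chi_M$ of a module $M$ then takes values in $\FF$.

\begin{nothing}\label{facts}
Let $P$ be a $p$-subgroup of a group $S$. The Brauer quotient
\[
M[P]=M^P\Big/\sum_{Q<P}\tr_Q^P(M^Q)
\]
is an additive functor of the $kS$-module $M$. Each $g\in S$ induces an isomorphism $M[P]\to M[gPg^{-1}]$, so $M[P]$ is a $k[N_S(P)/P]$-module. We use the following facts. See \cite{Br85} for (A) and (B), and \cite[Chapter 18]{Se} for (C).

\smallskip
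(A) If $A$ is a finite $S$-set, the fixed points $A^P$ give a basis of $(kA)[P]$.

\smallskip
(B) An indecomposable $p$-permutation $kS$-module $M$ with vertex $P$ is a direct summand of $k[S/P]$, and $M[Q]=0$ unless $Q$ is conjugate to a subgroup of $P$. On isomorphism classes, $M\mapsto M[P]$ is a bijection from these modules to the indecomposable projective $k[N_S(P)/P]$-modules.

\smallskip
(C) The Brauer characters of the indecomposable projective $kS$-modules form a basis of the class functions $S_{p'}\to\FF$. If $U$ is a projective $kS$-module, its space of coinvariants $U_S$ has dimension $\frac1{|S|}\sum_{s\in S_{p'}}\chi_U(s)$.

\smallskip
By (B), every diagonal bimodule is a direct summand of $kA$ for some finite biset $A$ which is {\em bifree}, that is, free on each side.
\end{nothing}

A {\em pair} of $S$ is a couple $(P,c)$, where $P$ is a $p$-subgroup of $S$ and $c\in N_S(P)_{p'}$. Put $\tau_{P,c}(M)=\chi_{M[P]}(c)$. This depends only on the conjugacy class of $(P,c)$. A pair $(P,c)$ of $G\times H$ is {\em diagonal} if $P$ is twisted diagonal. The next lemma is the diagonal case of the classical description of the species of the $p$-permutation ring (see \cite{BT}).

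\begin{lemma}\label{species}
The maps $\tau_{P,c}$ define an isomorphism from $\FTD(G,H)$ to the space of $\FF$-valued functions on the conjugacy classes of diagonal pairs of $G\times H$.
\end{lemma}
\begin{proof}
List representatives $P$ of the conjugacy classes of twisted diagonal $p$-subgroups by increasing order. Sort the indecomposable diagonal bimodules by their vertices, and the classes of pairs by their first components. By (B), the matrix of our map is block triangular. With $N=N_{G\times H}(P)$, the diagonal block at $P$ lists the values of the Brauer characters of the indecomposable projective $k[N/P]$-modules on the $p$-regular classes of $N$. These classes map onto the $p$-regular classes of $N/P$, and they do so bijectively because $N$ and $N/P$ have the same simple modules over $k$. So each diagonal block is square and invertible by (C).
\end{proof}

\begin{notation}
(a) An isomorphism of $D^\Delta$-pairs $(L,u)\to(L',u')$ is a group isomorphism $f:L\to L'$ with $fu=u'f$. One exists exactly when some isomorphism $\Lu\to L'\langle u'\rangle$ sends $u$ to a conjugate of $u'$, since $L$ and $L'$ are the unique Sylow $p$-subgroups. Fix a set $\calD$ of representatives of the isomorphism classes of $D^\Delta$-pairs.

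\smallskip
(b) Let $\Aut_u(L)$ be the centralizer of $u$ in $\Aut(L)$. Restriction to $L$ identifies the automorphisms of $\Lu$ fixing $u$ with $\Aut_u(L)$, and each element of $\Out(L,u)$ is represented by such an automorphism. Thus
\[
\Out(L,u)=\Aut_u(L)/I,\qquad\text{where } I=\{i_g|_L: g\in C_{\Lu}(u)\}.
\]

(c) For a group $G$, set
\[
X_{L,u}(G)=\{(\alpha,s)\in\Inj(L,G)\times G_{p'}\ :\ i_s\alpha=\alpha u\}.
\]
The groups $G$ and $\Aut_u(L)$ have commuting actions on this set, given by
\[
g(\alpha,s)=(i_g\alpha,gsg^{-1})\qquad\text{and}\qquad(\alpha,s)\varphi=(\alpha\varphi,s).
\]
Let $\Omega_{L,u}(G)$ be the set of $G$-orbits. It is empty unless $L$ embeds in $G$.

\smallskip
(d) For $\alpha\in\Inj(L,G)$ and $\beta\in\Inj(L,H)$, put $\Delta(\alpha,\beta)=\{(\alpha(l),\beta(l)):l\in L\}$ and $M[\alpha,\beta]=M[\Delta(\alpha,\beta)]$. If $x=(\alpha,s)\in X_{L,u}(G)$ and $y=(\beta,t)\in X_{L,u}(H)$, then
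\[
[x,y]=\big(\Delta(\alpha,\beta),(s,t)\big)
\]
is a diagonal pair of $G\times H$. We abbreviate $\tau_{[x,y]}$ to $\tau_{x,y}$.
\end{notation}

\begin{lemma}\label{index}
{\rm (i)} Every diagonal pair of $G\times H$ has the form $[x,y]$, with $x\in X_{L,u}(G)$ and $y\in X_{L,u}(H)$, for exactly one $(L,u)\in\calD$. The couples $(x',y')$ giving the same pair are the $(x\varphi,y\varphi)$ with $\varphi\in\Aut_u(L)$. Moreover $[gx,hy]$ is the conjugate of $[x,y]$ by $(g,h)$.

\smallskip
{\rm (ii)} The action of $\Aut_u(L)$ on $\Omega_{L,u}(G)$ factors through $\Out(L,u)$. For $G=\Lu$, the group $\Out(L,u)$ has a regular orbit.
\end{lemma}
\begin{proof}
(i) To write a diagonal pair $(P,c)$ as $[x,y]$ is the same as to choose an isomorphism of $D^\Delta$-pairs $(\alpha,\beta):(L,u)\to(P,i_c|_P)$. This gives the first two claims, and the third is immediate.

\smallskip
(ii) As $C_{\Lu}(u)=C_L(u)\langle u\rangle$, the group $I$ is generated by $u$ and the $i_l$ with $l\in C_L(u)$. For $x=(\alpha,s)$ we have $xu=sx$, and $xi_l=\alpha(l)x$ because $\alpha(l)$ commutes with $s$. So $I$ acts trivially on $\Omega_{L,u}(G)$.

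Now let $x_0=(\iota,u)\in X_{L,u}(\Lu)$, where $\iota$ is the inclusion. If $x_0\varphi=gx_0$, then $g$ centralizes $u$ and $\varphi=i_g|_L$. Hence the stabilizer of the class of $x_0$ is exactly $I$.
\end{proof}

\section{Product formula}

\begin{proposition}\label{product}
Let $M$ be a diagonal $(kG,kH)$-bimodule and $N$ a diagonal $(kH,kK)$-bimodule. For $x\in X_{L,u}(G)$ and $z\in X_{L,u}(K)$,
\[
\tau_{x,z}(M\otimes_{kH}N)=\frac1{|H|}\sum_{y\in X_{L,u}(H)}\tau_{x,y}(M)\,\tau_{y,z}(N).
\]
\end{proposition}
\begin{proof}
Write $x=(\alpha,s)$, $z=(\gamma,t)$ and $c=(s,t)$, and set
\[
U=\bigoplus_{\beta\in\Inj(L,H)}M[\alpha,\beta]\otimes_kN[\beta,\gamma].
\]
The group $\langle c\rangle\times H$ acts on $U$, with
\[
(c,h)(m\otimes n)=smh^{-1}\otimes hnt^{-1}.
\]
Here $(c,h)$ carries the summand indexed by $\beta$ to the summand indexed by $i_h\beta u^{-1}$. Indeed $\Delta(i_s\alpha,i_h\beta)=\Delta(\alpha u,i_h\beta)=\Delta(\alpha,i_h\beta u^{-1})$, and likewise for the second factor.

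For each $\beta$, let $L$ act on $M$, $N$ and $M\otimes_{kH}N$ through $(\alpha,\beta)$, $(\beta,\gamma)$ and $(\alpha,\gamma)$ respectively. The map $M\otimes_kN\to M\otimes_{kH}N$ is then $L$-equivariant. So it sends the tensor product of two fixed points to a fixed point, and this is a relative trace from $Q<L$ whenever one of the two factors is. We obtain a map $U\to(M\otimes_{kH}N)[\alpha,\gamma]$, which is $H$-invariant and commutes with $c$. It induces a map of $k\langle c\rangle$-modules
\[
\mu:U_H\longrightarrow(M\otimes_{kH}N)[\alpha,\gamma].
\]

{\em Step 1: $U$ is projective over $kH$, and $\mu$ is bijective.} Both $U$ and $\mu$ are natural and additive in $M$ and $N$, so both assertions pass to direct summands. We may therefore assume that $M=kA$ and $N=kB$, for bifree bisets $A$ and $B$. The group $H$ acts freely on $A\times B$ by $h(a,b)=(ah^{-1},hb)$. By (A), the target of $\mu$ has as a basis the $H$-orbits on $A\times B$ which are fixed by $\Delta(\alpha,\gamma)$. Also by (A), $U$ has as a basis the triples $(\beta,a,b)$ such that
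\begin{equation}\label{fixed}
\alpha(l)a=a\beta(l)\quad\text{and}\quad\beta(l)b=b\gamma(l)\qquad\text{for all }l\in L.
\end{equation}
The orbit of $(a,b)$ is fixed by $\Delta(\alpha,\gamma)$ if and only if (\ref{fixed}) holds for some {\em map} $\beta:L\to H$. As $A$ is free on the right, such a map is unique and is a homomorphism. As $A$ is free on the left, it is injective. So $(\beta,a,b)\mapsto(a,b)$ is an $H$-equivariant bijection from the basis of $U$ to the union of the fixed orbits. Thus $U$ is free over $kH$, and $\mu$ takes a basis of $U_H$ bijectively to a basis of its target.

\smallskip
{\em Step 2: Brauer characters.} Return to arbitrary $M$ and $N$. Since $c$ is a $p'$-element, $U$ is the direct sum of the eigenspaces $U_\zeta$ of $c$. These are projective $kH$-modules by Step~1. Using Step~1 again and (C), we get
\[
\tau_{x,z}(M\otimes_{kH}N)=\chi_{U_H}(c)=\sum_\zeta\hat\zeta\,\dim(U_\zeta)_H
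=\frac1{|H|}\sum_{h\in H_{p'}}\chi_U(c,h).
\]
Fix $h\in H_{p'}$. A cycle of length greater than $1$ of summands permuted by $(c,h)$ spans a module induced from a proper subgroup of $\langle(c,h)\rangle$, so it contributes $0$ to $\chi_U(c,h)$. The index $\beta$ is fixed exactly when $i_h\beta=\beta u$, that is, when $y=(\beta,h)$ lies in $X_{L,u}(H)$. Its summand then contributes $\tau_{x,y}(M)\tau_{y,z}(N)$. Summing over $h$ gives the formula.
\end{proof}

\section{Semisimplicity}

\begin{notation}
Let $\Phi_{L,u}(G)$ be the space of $G$-invariant functions $X_{L,u}(G)\to\FF$, with the right action $(f\varphi)(x)=f(x\varphi^{-1})$ of $\Aut_u(L)$. By Lemma~\ref{index}(ii), this is the permutation $\FF\Out(L,u)$-module on $\Omega_{L,u}(G)$. For $M\in\FTD(G,H)$, define $\Phi_{L,u}(M):\Phi_{L,u}(H)\to\Phi_{L,u}(G)$ by
\[
\big(\Phi_{L,u}(M)f\big)(x)=\frac1{|H|}\sum_{y\in X_{L,u}(H)}\tau_{x,y}(M)\,f(y).
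\]
\end{notation}

\begin{theorem}\label{ghost}
Each $\Phi_{L,u}$ is an $\FF$-linear functor from $\FF pp_k^\Delta$ to right $\FF\Out(L,u)$-modules. For all groups $G$ and $H$, these functors induce an isomorphism
\[
\FTD(G,H)\longrightarrow\bigoplus_{(L,u)\in\calD}\Hom_{\FF\Out(L,u)}\big(\Phi_{L,u}(H),\Phi_{L,u}(G)\big).
\]
\end{theorem}
\begin{proof}
By Lemmas~\ref{species} and~\ref{index}(i), the numbers $\tau_{x,y}(M)$ identify $\FTD(G,H)$ with the space of families, indexed by $\calD$, of $(G\times H)$-invariant functions
\[
\kappa:X_{L,u}(G)\times X_{L,u}(H)\to\FF\quad\text{such that}\quad\kappa(x\varphi,y\varphi)=\kappa(x,y)\ \text{ for }\varphi\in\Aut_u(L).
\]
Any $(G\times H)$-invariant function $\kappa$ defines a linear map $\Phi_{L,u}(H)\to\Phi_{L,u}(G)$, sending $f$ to $\frac1{|H|}\sum_y\kappa(-,y)f(y)$. In the bases $\Omega_{L,u}(H)$ and $\Omega_{L,u}(G)$, its matrix has entries $\frac{|Hy|}{|H|}\kappa(x,y)$, where $Hy$ is the orbit of $y$. So every linear map arises from exactly one $\kappa$. Since $|Hy\varphi|=|Hy|$, the map is $\Aut_u(L)$-equivariant if and only if $\kappa(x\varphi,y\varphi)=\kappa(x,y)$ for all $x$, $y$ and $\varphi$. This proves the isomorphism.

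Proposition~\ref{product} says that $\Phi_{L,u}(M\otimes_{kH}N)=\Phi_{L,u}(M)\circ\Phi_{L,u}(N)$. Finally, by (A), $\tau_{x,y}(kG)$ is the number of $g\in G$ with $gy=x$. Hence $\Phi_{L,u}(kG)$ is the identity.
\end{proof}

Let $\Lambda$ be the set of triples $(L,u,V)$, where $(L,u)\in\calD$ and $V$ runs through representatives of the simple left $\FF\Out(L,u)$-modules. The automorphisms of $(L,u)$ induce inner automorphisms of $\Out(L,u)$, so $\Lambda$ represents each isomorphism class of triples exactly once. For $\lambda=(L,u,V)\in\Lambda$, define a diagonal $p$-permutation functor by
\[
S_\lambda=S_{L,u,V}=\Phi_{L,u}(-)\otimes_{\FF\Out(L,u)}V.
\]
The following statement is Theorem~\ref{main}.

\begin{corollary}\label{semisimple}
The functors $S_\lambda$, for $\lambda\in\Lambda$, are simple and pairwise non-isomorphic. Every diagonal $p$-permutation functor over $\FF$ is a direct sum of copies of them.
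\end{corollary}
\begin{proof}
Let $O$ be a finite group, and let $Y$ and $Z$ be right $\FF O$-modules. The natural map
\[
\Hom_{\FF O}(Y,Z)\longrightarrow\bigoplus_V\Hom_\FF(Y\otimes_{\FF O}V,\,Z\otimes_{\FF O}V),
\]
where $V$ runs through the simple left $\FF O$-modules, is bijective. Indeed Maschke's theorem reduces this to simple $Y$ and $Z$, where it is Schur's lemma. So by Theorem~\ref{ghost}, the action of morphisms on the functors $S_\lambda$ gives an isomorphism
\begin{equation}\label{wedderburn}
\FTD(G,H)\ \cong\ \bigoplus_{\lambda\in\Lambda}\Hom_\FF\big(S_\lambda(H),S_\lambda(G)\big).
\end{equation}

Let $\lambda=(L,u,V)$. By Lemma~\ref{index}(ii), the regular module is a summand of $\Phi_{L,u}(\Lu)$, so $S_\lambda(\Lu)\neq0$. By (\ref{wedderburn}), any non-zero vector of $S_\lambda(H)$ is sent to any prescribed vector of $S_\lambda(G)$ by some morphism. Hence $S_\lambda$ is simple. By (\ref{wedderburn}) again, some endomorphism of $\Lu$ acts as the identity on $S_\lambda(\Lu)$ and as zero on $S_{\lambda'}(\Lu)$ for all $\lambda'\neq\lambda$. Hence $S_\lambda\not\cong S_{\lambda'}$.

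As each $S_\lambda$ is a functor, (\ref{wedderburn}) is natural in $G$. It therefore expresses the representable functor $\FTD(-,H)$ as the direct sum of the $S_\lambda$, with multiplicities $\dim S_\lambda(H)$. By the Yoneda lemma, every functor is a quotient of a direct sum of representable functors. So it is a sum of simple subfunctors of the form $S_\lambda$, and therefore a direct sum of some of them.
\end{proof}

\section{Evaluations of the simple functors}

Let $(P,s)$ be a pair of $G$ such that $(P,i_s|_P)\cong(L,u)$, and choose $\alpha$ with image $P$ such that $(\alpha,s)\in X_{L,u}(G)$. The group $N_G(P,s)=N_G(P)\cap C_G(s)$ acts on every $\FF\Out(L,u)$-module through $g\mapsto\alpha^{-1}i_g\alpha\in\Aut_u(L)$. We recover \cite[Corollary 7.4]{BY22}.

\begin{corollary}\label{evaluation}
Let $(P,s)$ run through representatives of the conjugacy classes of pairs of $G$ such that $(P,i_s|_P)\cong(L,u)$. Then
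\[
S_{L,u,V}(G)\cong\bigoplus_{(P,s)}V^{N_G(P,s)}.
\]
\end{corollary}
\begin{proof}
The map $(\alpha,s)\mapsto(\alpha(L),s)$ identifies the $\Out(L,u)$-orbits on $\Omega_{L,u}(G)$ with these conjugacy classes. The stabilizer of the class of $(\alpha,s)$ is the image of $N_G(P,s)$. So its orbit contributes the coinvariants of $N_G(P,s)$ on $V$, which are isomorphic to the fixed points.
\end{proof}

\section{Finiteness for blocks}

For a block idempotent $b$ of $kG$, let $\FTD_{G,b}$ be the summand $\FTD(-,G)\circ kGb$ of the representable functor at $G$. Two blocks are {\em functorially equivalent} over $\FF$ if their functors are isomorphic.

We need some standard block theory. Let $D$ be a defect group of $b$, so that $\{(g,g):g\in D\}$ is a vertex of $kGb$. A {\em $b$-Brauer pair} $(P,e)$ consists of a $p$-subgroup $P$ of $G$ and a block idempotent $e$ of $kC_G(P)$ with $\Br_P(b)e=e$. By \cite{AB}, there is a family $(P,e_P)_{P\leqslant D}$ of such pairs which meets every conjugacy class, and the defect groups of each $e_P$ have order at most $|D|$. By \cite{BF}, a block with defect groups of order $d$ has at most $d^2/4+1$ irreducible characters. Hence $kC_G(P)e_P$ has at most $|D|^2$ simple modules. The use of this bound below follows \cite[Section 10]{BY22}, where the next theorem is deduced from a multiplicity formula.

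\begin{theorem}\label{finite}
Let $D$ be a finite $p$-group. The blocks of finite groups with defect groups isomorphic to $D$ fall into finitely many functorial equivalence classes over $\FF$.
\end{theorem}
\begin{proof}
By Corollary~\ref{semisimple}, it suffices to bound, in terms of $D$, the simple summands of $\FTD_{G,b}$ and their multiplicities. Suppose that $S_{L,u,V}$ is a summand. Then $S_{L,u,V}(kGb)\neq0$ by the Yoneda lemma, so $\Phi_{L,u}(kGb)\neq0$, and $L$ embeds in $D$ by (B). This leaves finitely many triples $(L,u,V)$.

Put $K=\Lu$. As $S_{L,u,V}(K)\neq0$, the multiplicity of $S_{L,u,V}$ is at most $\dim\FTD_{G,b}(K)$. This is the number of isomorphism classes of indecomposable diagonal $(kK,kG)$-bimodules $M$ with $Mb=M$. Such an $M$ has a vertex $\Delta=\{(\alpha(g),g):g\in P\}$, with $P\leqslant G$ and $\alpha\in\Inj(P,K)$. Set $N=N_{K\times G}(\Delta)$. By (B), $M$ is determined by $\Delta$ and the simple head $E$ of the $kN$-module $M[\Delta]$.

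The kernel of the projection $N\to K$ is $C=1\times C_G(P)$. Right multiplication by $b$ acts on $M[\Delta]$ as $\Br_P(b)$. So the restriction of $E$ to $C$ contains a simple right $kC_G(P)e$-module $F$, for some $b$-Brauer pair $(P,e)$. After conjugating $\Delta$, we may assume that $P\leqslant D$ and $e=e_P$.

Given $P$ and $\alpha$, there are at most $|D|^2$ choices for $F$. Given $F$, there are at most $|N:C|\leqslant|K|$ choices for $E$, because each is a simple quotient of $\Ind_C^NF$ of dimension at least $\dim F$. The multiplicity is thus at most
\[
|K|\,|D|^2\sum_{P\leqslant D}|\Inj(P,K)|,
\]
which does not depend on $(G,b)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} J.~Alperin and M.~Brou\'e, Local methods in block theory, {\em Ann. of Math.} 110 (1979), 143--157.

\bibitem{BBY26} R.~Boltje, S.~Bouc and D.~Y\i lmaz, The $D^\Delta$-pair biset category, arXiv:2608.11780.

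\bibitem{BD} R.~Boltje and S.~Danz, A ghost ring for the left-free double Burnside ring and an application to fusion systems, {\em Adv. Math.} 229 (2012), 1688--1733.

\bibitem{BP} R.~Boltje and P.~Perepelitsky, $p$-permutation equivalences between blocks of group algebras, arXiv:2007.09253.

\bibitem{BT} S.~Bouc and J.~Th\'evenaz, The primitive idempotents of the $p$-permutation ring, {\em J. Algebra} 323 (2010), 2905--2915.

\bibitem{BY20} S.~Bouc and D.~Y\i lmaz, Diagonal $p$-permutation functors, {\em J. Algebra} 556 (2020), 1036--1056.

\bibitem{BY22} S.~Bouc and D.~Y\i lmaz, Diagonal $p$-permutation functors, semisimplicity, and functorial equivalence of blocks, {\em Adv. Math.} 411 (2022), 108799; arXiv:2201.12645.

\bibitem{BY24} S.~Bouc and D.~Y\i lmaz, Diagonal $p$-permutation functors in characteristic $p$, arXiv:2411.05700.

\bibitem{BF} R.~Brauer and W.~Feit, On the number of irreducible characters of finite groups in a given block, {\em Proc. Nat. Acad. Sci. U.S.A.} 45 (1959), 361--365.

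\bibitem{Br85} M.~Brou\'e, On Scott modules and $p$-permutation modules: an approach through the Brauer morphism, {\em Proc. Amer. Math. Soc.} 93 (1985), 401--408.

\bibitem{Br90} M.~Brou\'e, Isom\'etries parfaites, types de blocs, cat\'egories d\'eriv\'ees, {\em Ast\'erisque} 181--182 (1990), 61--92.

\bibitem{Se} J.-P.~Serre, {\em Linear Representations of Finite Groups}, Graduate Texts in Mathematics 42, Springer, 1977.

\end{thebibliography}

\end{document}
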